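\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\BPR}{BP_{\mathbb R}}
\newcommand{\XiO}{\Xi O}
\newcommand{\mZ}{\underline{\Z}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion in higher analogues of Real bordism]{On the exponent of the torsion in higher analogues of Real bordism}
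\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least power of $2$ greater than $k$ annihilates the torsion in the $k$th homotopy group of the fixed points of the norm of Real bordism to any cyclic $2$-group. The case $k=3$ is a theorem of Hill. The bound is attained by $\eta$, $\nu$ and $\sigma$; in particular, $\sigma$ has order exactly $8$ as soon as the group has order at least $8$. The proof goes through an equivariant form of Quillen's theorem on generators for complex cobordism.
\end{abstract}

\maketitle

\section{Introduction}

The complex bordism ring has no torsion, so the Hurewicz map for $MU$ is zero in positive degrees. Complex conjugation changes this: the fixed points of the Real bordism spectrum $\MUR$ detect the Hopf maps and the Kervaire classes \cite{HuKriz, LSWX}. The Hill--Hopkins--Ravenel norms of $\MUR$ \cite{HHR} detect more, in part because they have room for torsion of higher order. This paper is about how high that order can be.

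Following \cite{Hill}, we write
\[
\Xi_{n}=N_{C_{2}}^{C_{2^{n}}}\MUR,\qquad \XiO_{n}=\Xi_{n}^{C_{2^{n}}}.
\]
A transfer argument shows that $2^{n}$ annihilates the torsion in $\pi_{\ast}\XiO_{n}$. Hill proved that in degree three much more is true: $4$ annihilates $\pi_{3}\XiO_{n}$ for every $n$, and so $\eta^{3}$ is never detected \cite{Hill}. He computed the slice spectral sequence through the $4$-stem and resolved the extensions using $\Ext$ groups of Mackey functors. Since then there have been extensive computations for $C_{4}$ \cite{HHRC4, HSWX, MSZ}, and comparisons between the slice differentials for different groups \cite{MSZtrans}. We know of no earlier bound independent of $n$ in any stem above the third. We give one in every stem.

\begin{maintheorem}
For all $n\geq 1$ and $k\geq 1$, the torsion subgroup of $\pi_{k}\XiO_{n}$ is annihilated by $2^{\lfloor\log_{2}k\rfloor+1}$, the least power of $2$ greater than $k$.
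\end{maintheorem}

For odd $k$ the whole group is torsion, and $k=3$ gives Hill's theorem. In the stems of the three Hopf maps, the bound cannot be improved.

\begin{theorem}\label{thm:Hopf}
For every $n\geq 1$, the images of $\eta$, $\nu$ and $\sigma$ in $\pi_{\ast}\XiO_{n}$ have orders
\[
2,\qquad 2^{\min(n,2)},\qquad 2^{\min(n,3)}.
\]
These are also the exponents of $\pi_{1}\XiO_{n}$, $\pi_{3}\XiO_{n}$ and $\pi_{7}\XiO_{n}$.
\end{theorem}

The statements for $\eta$ and $\nu$ are known \cite{Hill, HHRC4}. In \cite[\S 7]{Hill}, Hill predicted that $\sigma$ has order $8$ for $n=3$, and he conjectured a stabilization of orders which would keep it at $8$ thereafter. Theorem~\ref{thm:Hopf} confirms both predictions for $\sigma$.

The $2$-primary image of $J$ in stem $2^{j}-1$ is cyclic of order $2^{j+1}$ for $j\geq 2$, so $\eta^{3}$ is the first member of an infinite family.

\begin{corollary}
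For every $n\geq 1$ and $j\geq 2$, the element of order two in the image of $J$ in $\pi_{2^{j}-1}S^{0}$ maps to zero in $\pi_{\ast}\XiO_{n}$.
\end{corollary}

If $C_{2^{n}}$ is a subgroup of the height $h$ Morava stabilizer group containing $-1$, then Hahn and Shi construct a unital equivariant map from $\Xi_{n}$ to the Lubin--Tate spectrum $E_{h}$ \cite{HahnShi}. The bound therefore passes to the Hurewicz images of the higher real $K$-theories.

\begin{corollary}
For $k\geq 1$, the Hurewicz image in $\pi_{k}E_{h}^{hC_{2^{n}}}$ is annihilated by $2^{\lfloor\log_{2}k\rfloor+1}$. In particular, $8\sigma$ is never detected there.
\end{corollary}

We deduce the Main Theorem from a structural result. Let $\rho_{K}$ be the real regular representation of $K$.

\begin{theorem}\label{thm:Generation}
Let $G=C_{2^{n}}$ and $k\geq 1$. The group $\pi_{k}^{G}\Xi_{n}$ is generated by the elements
\[
\tr_{K}^{G}(p\cdot y),\qquad p\in\pi_{m\rho_{K}}^{K}\Xi_{n},\quad y\in\pi_{k}^{K}(S^{m\rho_{K}}\wedge\Xi_{n}),
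\]
where $m\geq 1$ and $K$ runs over the non-trivial subgroups of $G$.
\end{theorem}

Such a $y$ restricts to zero on any subgroup of $K$ of index greater than $k$, and this bounds its order. No slice differentials and no extension problems enter the argument.

Theorem~\ref{thm:Generation} is an analogue of Quillen's theorem that cobordism classes of negative degree are decomposable over the coefficients of the formal group law \cite[Theorem~5.1]{Quillen}. The idea of its proof, to compare a squaring operation with characteristic classes, is Quillen's. It is close to the proof of the Kahn--Priddy theorem \cite{KahnPriddy}; see \cite{Balderrama} for a treatment of that theorem by norms, and \cite{Tausendpfund} for Quillen's argument in motivic cobordism. Quillen uses the complex cobordism of $\R P^{\infty}$, which he describes by the $2$-series. We have no such description for $\Xi_{n}$, and two smaller results take its place:
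\begin{enumerate}
\item the transfer of an equivariant double cover is $2$ modulo decomposables, as we see by letting a generator of $G$ act on a Thom class, and
\item the top cell of the projective space $P(m\rho_{G}\oplus\R)$ therefore carries a homology class modulo $2$ and decomposables.
\end{enumerate}

\begin{remark}
We do not determine the exponent in every stem. The bound is not attained for $k=2$, and we do not know whether it is attained for any $k>7$. Section~\ref{sec:Higher} discusses this, and proves the case $n=3$ of a related conjecture of Hill.
\end{remark}

\section{Norms and Thom Classes}

\subsection{Notation and coefficients}
Fix $n$. Let $G=C_{2^{n}}$, with generator $\gamma$, let $C\subset G$ be the subgroup of order two, and let $e$ be the trivial subgroup. We write $\Xi=\Xi_{n}$, $\rho=\rho_{G}$ and $N=N_{C}^{G}$, and $\sigma_{n}$ is the sign representation of $G$. For a $G$-space $X$, let $\Xi_{K}^{V}(X)=[X_{+},S^{V}\wedge\Xi]^{K}$. A tilde denotes reduced cohomology, and $X^{E}$ is the Thom space or spectrum of a bundle $E$.

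We use the Slice Theorem in the following form.

\begin{theorem}[{\cite[Theorem 6.1]{HHR}}]\label{thm:Slice}
The commutative $G$-ring spectrum $\Xi$ has a decreasing filtration $\Xi=P_{0}\leftarrow P_{1}\leftarrow\cdots$ such that $\pi_{i}^{H}P_{t}=0$ for all $H$ and all $i<t/|G|$. The quotient $P_{0}/P_{1}$ is $H\mZ$, and $P_{t}/P_{t+1}$ is a wedge of spectra
\[
G_{+}\wedge_{K}S^{m\rho_{K}}\wedge H\mZ,\qquad K\neq e,\quad m|K|=t.
\]
\end{theorem}

We also use that the restriction $\pi_{j\rho_{C}}^{C}\Xi\to\pi_{2j}^{e}\Xi$ is onto \cite[\S 5]{HHR}.

\begin{lemma}\label{lem:Coefficients}\mbox{}
\begin{enumerate}
\item We have $\underline{\pi}_{0}\Xi=\mZ$. Hence $\tr_{H}^{K}\res_{H}^{K}$ is multiplication by $[K:H]$ on the homotopy of any $\Xi$-module.
\item The $G$-module $\pi_{k}^{e}\Xi$ is zero for $k$ odd. For $k$ even it is a sum of modules induced from trivial or sign modules of rank one.
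\item For $H\neq e$ and all $j\in\Z$, we have $\pi_{-1}^{H}(S^{j\rho_{H}}\wedge\Xi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts are immediate from Theorem~\ref{thm:Slice}. The third is the argument of the Gap Theorem of \cite{HHR}. Two non-trivial subgroups of $G$ intersect non-trivially, so by Theorem~\ref{thm:Slice} it suffices to show that $\pi_{-1}^{K}(S^{l\rho_{K}}\wedge H\mZ)=0$ for $K\neq e$ and $l\in\Z$. For $l\geq 0$ this holds by connectivity. For $l<0$ the group is $H^{1}(S^{|l|\rho_{K}}/K;\Z)$, and the orbit space is the suspension of a connected space.
\end{proof}

Since the units of $\pi_{0}^{K}\Xi$ are $\pm1$, the choices made in identifying representation spheres change our formulas only by signs. These will not matter.

\subsection{Norms of sums}
Because $\Xi$ is a commutative ring, a class in $\widetilde{\Xi}_{C}^{j\rho_{C}}(Z)$ has a norm in $\widetilde{\Xi}_{G}^{j\rho}(NZ)$. For a $G$-space $X$, pulling back along the diagonal gives a multiplicative operation
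\[
N\colon\Xi_{C}^{j\rho_{C}}(X)\to\Xi_{G}^{j\rho}(X).
\]

\begin{lemma}\label{lem:NormSum}
Let $Y$ and $B$ be $G$-spaces, and fix $\epsilon=\pm1$. Suppose that $y\in\Xi_{C}^{m\rho_{C}}(Y\times B)$ is a finite sum
\[
y=1\times c_{0}+\sum_{i\geq 1}p_{i}\times c_{i},\qquad p_{i}\in\Xi_{C}^{\epsilon j_{i}\rho_{C}}(Y),\quad j_{i}\geq 1.
\]
Then $N(y)-1\times N(c_{0})$ is a finite sum of terms $\tr_{K}^{G}(p\times c)$ with
\[
K\neq e,\qquad j\geq 1,\qquad p\in\Xi_{K}^{\epsilon j\rho_{K}}(Y),\qquad c\in\Xi_{K}^{m\rho-\epsilon j\rho_{K}}(B).
\]
\end{lemma}
\begin{proof}
Put $p_{0}=1$ and $j_{0}=0$. The distributive law \cite[\S A.3]{HHR} writes $N(y)$ as a sum over the $G$-orbits of functions $f$ from $G/C$ to the set of indices. If $f$ has stabilizer $K\supset C$, then its orbit contributes
\[
\tr_{K}^{G}\prod_{g} g\cdot N_{C}^{K}(p_{f(g)}\times c_{f(g)}),
\]
where $g$ runs over coset representatives for $G/K$. The factor coming from $Y$ has degree $\epsilon j\rho_{K}$ with $j=\sum_{g}j_{f(g)}$. This is positive unless $f=0$.
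\end{proof}

\subsection{Thom classes of induced bundles}
Let $X$ be a $G$-space, and let $\xi$ be a Real vector bundle of rank $m$ on the underlying $C$-space. It has a Thom class and Chern classes in $\MUR$-cohomology \cite{Araki, HuKriz}, which we push into $\Xi$ along the unit $\MUR\to i_{C}^{\ast}\Xi$.

The sum of the conjugates of $\xi$ over $G/C$ is a real $G$-vector bundle $\Ind\xi$ on $X$, and the diagonal gives a map $X^{\Ind\xi}\to N(X^{\xi})$. Pulling back the norm of the Thom class of $\xi$ defines
\[
U(\xi)\in\widetilde{\Xi}_{G}^{m\rho}(X^{\Ind\xi}).
\]
This class is natural in $(X,\xi)$ and takes sums of bundles to products. Its restriction to the zero section is $e(\xi)=N(c_{m}(\xi))$. Norms preserve equivalences, so $U(\xi)$ is a fiberwise equivalence of $\Xi$-modules from $S^{\Ind\xi}\wedge\Xi$ to $S^{m\rho}\wedge\Xi$. It thus gives a Thom isomorphism with coefficients in any $\Xi$-module, also after twisting by another virtual bundle.

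If $L$ is a real $G$-line bundle, then $L\otimes\rho_{C}$ is a Real line bundle, and $\Ind(L\otimes\rho_{C})=L\otimes\rho$. We abbreviate
\[
x_{L}=c_{1}(L\otimes\rho_{C}),\qquad U_{L}=U(L\otimes\rho_{C}),\qquad e_{L}=N(x_{L}).
\]

\section{The Transfer of a Double Cover}

Let $B$ be a compact $G$-manifold with a real $G$-line bundle $L$. The unit sphere bundle $S(L)$ is a double cover of $B$. Let $\theta(L)$ be the transfer of $1$ along this cover, that is, the stable map
\[
B_{+}\to S(L)_{+}\to S^{0}.
\]

An automorphism of a $G$-vector bundle $E$ over $B$ has a fiberwise stable degree in the cohomotopy group $\pi_{G}^{0}(B)$, and it acts on the cohomology of $B^{E}$ as multiplication by this degree.

\begin{lemma}\label{lem:Degree}
The automorphism $-1$ of $L$ has degree $1-\theta(L)$.
\end{lemma}
\begin{proof}
On the sign sphere of $O(1)$, the map $-1$ has degree $-1$, and it has degree $1$ on the fixed points. Its class in the Burnside ring is therefore $1-[O(1)]$. Now apply $S(L)\times_{O(1)}(-)$.
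\end{proof}

\begin{proposition}\label{prop:Transfer}
In $\Xi_{G}^{0}(B)$, the class $\theta(L)-2$ is a finite sum of terms $\tr_{K}^{G}(p\cdot c)$ with
\[
K\neq e,\qquad j\geq 1,\qquad p\in\pi_{j\rho_{K}}^{K}\Xi,\qquad c\in\Xi_{K}^{j\rho_{K}}(B).
\]
\end{proposition}
\begin{proof}
Since $G$ is abelian, the action of $\gamma$ is a $G$-map $\gamma_{X}\colon X\to X$ for every $G$-space or orthogonal $G$-spectrum $X$. This map is natural in $X$ and compatible with smash products. In particular, $\gamma_{\Xi}$ is an automorphism of the commutative $G$-ring $\Xi$. We compute $\gamma_{\Xi}\circ U_{L}$ in two ways.

First, let $x\in\widetilde{\Xi}_{C}^{\rho_{C}}(\mathbb{C}P^{\infty})$ be the Real orientation. The $\Xi$-cohomology of $\mathbb{C}P^{\infty}$ is a power series ring on $x$ \cite{Araki}, and $\gamma_{\Xi}$ is unital, so
\[
\gamma_{\Xi}\circ x=x+\sum_{j\geq 1}p_{j}x^{j+1},\qquad p_{j}\in\pi_{j\rho_{C}}^{C}\Xi.
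\]
Hence $\gamma_{\Xi}$ multiplies the Thom class of $L\otimes\rho_{C}$ by $u=1+\sum p_{j}x_{L}^{j}$. This sum is finite because $B$ is compact. Norms commute with maps of commutative rings, so
\begin{equation}\label{eq:First}
\gamma_{\Xi}\circ U_{L}=N(u)\,U_{L}.
\end{equation}

Second, $U_{L}$ is a $G$-map $B^{L\otimes\rho}\to S^{\rho}\wedge\Xi$, so
\[
(\gamma_{S^{\rho}}\wedge\gamma_{\Xi})\circ U_{L}=U_{L}\circ\gamma_{B^{L\otimes\rho}}.
\]
On $L\otimes\rho$, the element $\gamma$ acts as the composite of $\gamma_{L}\otimes 1$ and $1\otimes\gamma_{\rho}$. The map $\gamma_{L}\otimes 1$ comes from an automorphism of the pair $(B,L)$, so it preserves $U_{L}$ by naturality. The map $\gamma_{\rho}$ is the identity on the trivial summand of $\rho$, is $-1$ on $\sigma_{n}$, and is a rotation on each of the other irreducible summands. Rotations are equivariantly isotopic to the identity. By Lemma~\ref{lem:Degree}, $1\otimes\gamma_{\rho}$ has degree $1-\theta(L\otimes\sigma_{n})$. Likewise $\gamma_{S^{\rho}}$ has degree $1-[G/C_{2^{n-1}}]$, which is $-1$ in $\pi_{0}^{G}\Xi$. Thus
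\begin{equation}\label{eq:Second}
\gamma_{\Xi}\circ U_{L}=\big(\theta(L\otimes\sigma_{n})-1\big)U_{L}.
\end{equation}

By the Thom isomorphism, \eqref{eq:First} and \eqref{eq:Second} give
\[
\theta(L\otimes\sigma_{n})=1+N(u).
\]
Lemma~\ref{lem:NormSum}, with $Y$ a point and $\epsilon=-1$, now proves the proposition for $L\otimes\sigma_{n}$. Every line bundle has this form.
\end{proof}

\section{Generators for \texorpdfstring{$\pi_{k}\XiO_{n}$}{the homotopy groups}}

Let $D_{k}\subset\pi_{k}^{G}\Xi$ be the subgroup generated by the elements listed in Theorem~\ref{thm:Generation}.

\subsection{Killing the decomposables}
A class $p\in\pi_{j\rho_{K}}^{K}\Xi$ extends to a map of $\Xi$-modules $G_{+}\wedge_{K}S^{j\rho_{K}}\wedge\Xi\to\Xi$.

\begin{definition}
Let $M$ be the cofiber of the map of $\Xi$-modules
\[
F=\Xi\vee\bigvee_{(K,j,p)}G_{+}\wedge_{K}S^{j\rho_{K}}\wedge\Xi\longrightarrow\Xi
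\]
which is $2$ on the first summand and $p$ on the summand indexed by $(K,j,p)$. The wedge runs over all $K\neq e$, $j\geq 1$ and $p\in\pi_{j\rho_{K}}^{K}\Xi$. Let $\bar{1}\in\pi_{0}^{G}M$ be the image of $1$.
\end{definition}

\begin{lemma}\label{lem:Quotient}\mbox{}
\begin{enumerate}
\item For $K\neq e$ and $j\geq 1$, we have $\pi_{j\rho_{K}}^{K}M=0$.
\item The kernel of $\pi_{k}^{G}\Xi\to\pi_{k}^{G}M$ is $D_{k}+2\pi_{k}^{G}\Xi$.
\item For any real $G$-line bundle $L$ on a compact $G$-manifold $B$, the class $\theta(L)\cdot\bar{1}\in M_{G}^{0}(B)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\pi_{j\rho_{K}}^{K}F\to\pi_{j\rho_{K}}^{K}\Xi$ is onto by construction. The group $\pi_{j\rho_{K}-1}^{K}F$ is a sum of groups $\pi_{-1}^{H}(S^{l\rho_{H}}\wedge\Xi)$ with $H\neq e$, so it vanishes by Lemma~\ref{lem:Coefficients}. This proves (1).

Under the Wirthm\"uller isomorphism, the summand indexed by $(K,j,p)$ maps to $\pi_{k}^{G}\Xi$ by $y\mapsto\tr_{K}^{G}(p\cdot y)$, which gives (2). Part (3) follows from Proposition~\ref{prop:Transfer}, since $2\cdot\bar{1}=0$ and each $p\cdot\bar{1}=0$.
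\end{proof}

\subsection{The top cell of a projective space}
Fix $m\geq 1$. From now on in this section, $B=P(m\rho\oplus\R)$ is the space of real lines in $m\rho\oplus\R$, and $L$ is the dual of the tautological line bundle. The inclusion of the tautological line is a nowhere zero equivariant section of $L\otimes(m\rho\oplus\R)$.

A class $z\in\pi_{m\rho}^{G}(B_{+}\wedge M)$ pairs with $b\in\Xi_{K}^{V}(B)$ to give
\[
\langle b,z\rangle\in\pi_{m\rho-V}^{K}M.
\]
This pairing is linear over the coefficients of $\Xi$ and commutes with transfers.

\begin{proposition}\label{prop:TopCell}
There is a class $z\in\pi_{m\rho}^{G}(B_{+}\wedge M)$ with $\langle e_{L}^{m},z\rangle=\pm\bar{1}$.
\end{proposition}
\begin{proof}
Let $b_{0}\in B$ be the fixed point given by the summand $\R$. Its tangent space is $m\rho$; let $q\colon B_{+}\to S^{m\rho}$ be the collapse onto a neighborhood of it. The component of the tautological section in $L\otimes m\rho$ vanishes only at $b_{0}$, and it does so transversally. Hence $e_{L}^{m}$ is, up to sign, the pullback along $q$ of the canonical generator of $\widetilde{\Xi}_{G}^{m\rho}(S^{m\rho})$. It suffices to find $z$ with $q_{\ast}z=\pm\bar{1}$.

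The tangent bundle of $B$ satisfies $TB\oplus\R\cong(L\otimes m\rho)\oplus L$. Atiyah duality \cite[III.5]{LMS} and the Thom isomorphism for $L\otimes m\rho$ give
\[
\pi_{m\rho}^{G}(B_{+}\wedge M)\cong\widetilde{M}_{G}^{-m\rho}(B^{-TB})\cong\widetilde{M}_{G}^{0}(B^{1-L}).
\]
The map $q$ is dual to the inclusion of the fiber over $b_{0}$. We therefore need a class in $\widetilde{M}_{G}^{0}(B^{1-L})$ whose restriction to that fiber is $\pm\bar{1}$.

Smash the fiberwise cofiber sequence $S(L)_{+}\to S^{0}\to S^{L}$ with $S^{1-L}$. Since $L$ is canonically trivial over $S(L)$, we obtain a cofiber sequence
\[
B_{+}\to S(L)_{+}\to B^{1-L},
\]
in which the first map is the transfer, up to sign. The constant class $\bar{1}\in M_{G}^{0}(S(L))$ pulls back to $\pm\theta(L)\cdot\bar{1}$, which is zero by Lemma~\ref{lem:Quotient}. So it extends over $B^{1-L}$. The group $G$ acts trivially on the fiber of $L$ at $b_{0}$, and either point of $S(L)$ over $b_{0}$ maps by an equivalence to the fiber $S^{0}$ of $B^{1-L}$. The extension thus restricts to $\pm\bar{1}$ on this fiber.
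\end{proof}

\subsection{Squaring}
We now run Quillen's argument. We only need the extended square of a space.

\begin{proposition}\label{prop:Quillen}
For $k\geq 1$, the map $\pi_{k}^{G}\Xi\to\pi_{k}^{G}M$ is zero.
\end{proposition}
\begin{proof}
Let $\alpha\in\pi_{k}^{G}\Xi$. The norm is monoidal and commutes with sequential homotopy colimits, so $\Xi$ is the homotopy colimit of the spectra $S^{-m\rho}\wedge N(MU(m))$. By compactness, we can choose $m\geq 1$, a finite Grassmannian $\Gr$ of complex $m$-planes, and a map of pointed $G$-spaces
\[
f\colon S^{W}\to T=Y^{\Ind\xi}\qquad\text{with}\qquad f^{\ast}U(\xi)=\alpha.
\]
Here $W=\R^{k}\oplus m\rho$, the space $Y$ is $\Map_{C}(G,\Gr)$, and $\xi$ is the pullback of the tautological Real bundle along the evaluation $Y\to\Gr$. Take $B$, $L$ and $z$ as above, for this $m$.

\emph{Step 1: a vanishing statement.} For a pointed $G$-space $Z$, let
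\[
Z^{(2)}=(Z\wedge Z)\wedge_{O(1)}S(L)_{+},
\]
where $O(1)$ swaps the factors. The diagonal is a natural $G$-map $\Delta_{Z}\colon Z\wedge B_{+}\to Z^{(2)}$.

The space $T^{(2)}$ is the Thom space of $\Ind\xi^{(2)}$, where $\xi^{(2)}$ is the Real bundle $(\xi\times\xi)\times_{O(1)}S(L)$ over $(Y\times Y)\times_{O(1)}S(L)$. On the diagonal $Y\times B$, this bundle splits as $\xi\oplus(\xi\otimes L)$, and $\Delta_{T}$ includes the first summand. Therefore
\[
\Delta_{T}^{\ast}U(\xi^{(2)})=U(\xi)\cdot e(\xi\otimes L).
\]

Similarly $(S^{W})^{(2)}=S^{W}\wedge B^{L\otimes W}$, and $\Delta_{S^{W}}$ is the suspension of the zero section. Since $k\geq 1$, the representation $W$ contains $m\rho\oplus\R$. So $L\otimes W$ has a nowhere zero equivariant section, and $\Delta_{S^{W}}$ is null. Naturality of the diagonal gives
\begin{equation}\label{eq:Vanishing}
(f\wedge 1)^{\ast}\big(U(\xi)\cdot e(\xi\otimes L)\big)=0\in\widetilde{\Xi}_{G}^{2m\rho}(S^{W}\wedge B_{+}).
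\end{equation}

\emph{Step 2: expanding the Euler class.} The $\MUR$-cohomology of $\Gr\times B$ is free over that of $B$, on $1$ and finitely many polynomials in the Chern classes of the tautological bundle. These have degrees $j\rho_{C}$ with $j\geq 1$, and they vanish at a base point of $\Gr$. Restricting to the base point shows that the coefficient of $1$ in $c_{m}(\xi\otimes L)$ is $x_{L}^{m}$. Lemma~\ref{lem:NormSum}, with $\epsilon=1$, now gives
\[
e(\xi\otimes L)=1\times e_{L}^{m}+\sum_{i}\tr_{K_{i}}^{G}(\kappa_{i}\times b_{i}),
\]
where $K_{i}\neq e$, $j_{i}\geq 1$, and
\[
\kappa_{i}\in\Xi_{K_{i}}^{j_{i}\rho_{K_{i}}}(Y),\qquad b_{i}\in\Xi_{K_{i}}^{m\rho-j_{i}\rho_{K_{i}}}(B).
\]
Put $s_{i}=f^{\ast}(U(\xi)\kappa_{i})\in\pi_{k}^{K_{i}}(S^{j_{i}\rho_{K_{i}}}\wedge\Xi)$. By Frobenius reciprocity, \eqref{eq:Vanishing} becomes
\[
\alpha\cdot e_{L}^{m}+\sum_{i}\tr_{K_{i}}^{G}(s_{i}\cdot b_{i})=0\in\Xi_{G}^{m\rho-k}(B).
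\]

\emph{Step 3: pairing with $z$.} We obtain
\[
\pm\alpha\cdot\bar{1}+\sum_{i}\tr_{K_{i}}^{G}\big(s_{i}\cdot\langle b_{i},z\rangle\big)=0\in\pi_{k}^{G}M.
\]
Each $\langle b_{i},z\rangle$ lies in $\pi_{j_{i}\rho_{K_{i}}}^{K_{i}}M$, which is zero by Lemma~\ref{lem:Quotient}. Hence $\alpha\cdot\bar{1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Generation}]
Proposition~\ref{prop:Quillen} and Lemma~\ref{lem:Quotient} give $\pi_{k}^{G}\Xi=D_{k}+2\pi_{k}^{G}\Xi$. Iterating,
\[
\pi_{k}^{G}\Xi=D_{k}+2^{n}\pi_{k}^{G}\Xi=D_{k}+\tr_{e}^{G}\pi_{k}^{e}\Xi.
\]
If $k$ is odd, the last term is zero. If $k=2j$, then each $w\in\pi_{k}^{e}\Xi$ is the restriction of some $p\in\pi_{j\rho_{C}}^{C}\Xi$. Let $\iota\in\pi_{k}^{e}(S^{j\rho_{C}}\wedge\Xi)$ be the class of the underlying sphere. Then $\tr_{e}^{G}w=\tr_{C}^{G}(p\cdot\tr_{e}^{C}\iota)$, which lies in $D_{k}$.
\end{proof}

\subsection{Proof of Main Theorem}

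\begin{proof}
Let $r$ be the least power of $2$ greater than $k$. Consider a generator $\beta=\tr_{K}^{G}(p\cdot y)$, with $y\in\pi_{k}^{K}(S^{m\rho_{K}}\wedge\Xi)$ and $m\geq 1$.

If $|K|\geq r$, let $H\subset K$ be the subgroup of index $r$. As an $H$-spectrum, $S^{m\rho_{K}}\wedge\Xi$ is $S^{mr\rho_{H}}\wedge\Xi$, which has no homotopy below degree $mr>k$. Thus $ry=\tr_{H}^{K}\res_{H}^{K}y=0$, and $r\beta=0$.

If $|K|<r$, then $|K|\beta=\tr_{e}^{G}\res_{e}^{K}(p\cdot y)$, and $r/|K|$ is even. In both cases $r\beta\in 2\tr_{e}^{G}\pi_{k}^{e}\Xi$. By Theorem~\ref{thm:Generation},
\[
r\cdot\pi_{k}^{G}\Xi\subset 2\tr_{e}^{G}\pi_{k}^{e}\Xi.
\]

It remains to see that the group on the right is torsion free. Suppose that $2\tr_{e}^{G}w$ is torsion. Restricting to the torsion free group $\pi_{k}^{e}\Xi$ gives $\sum_{g\in G}gw=0$. By Lemma~\ref{lem:Coefficients}(2) and Shapiro's lemma, $2$ annihilates the Tate cohomology group $\widehat{H}^{-1}(G;\pi_{k}^{e}\Xi)$. So $2w=(\gamma-1)w'$ for some $w'$, and $2\tr_{e}^{G}w=0$.
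\end{proof}

\section{The Orders of \texorpdfstring{$\nu$ and $\sigma$}{nu and sigma}}

For the lower bounds in Theorem~\ref{thm:Hopf}, we must show that $2\nu\neq 0$ for $G=C_{4}$ and that $4\sigma\neq 0$ for $G=C_{8}$. The first is known, but we include it as it takes only a few more lines. We work with $N\BPR$, which receives a unital map from $\Xi$.

\subsection{The slice spectral sequence for \texorpdfstring{$N\BPR$}{NBPR}}
We recall the facts we need from \cite{HHR, HuKriz, BHSZ}. Let
\[
S=\F_{2}[\gamma^{i}t_{j}\mid 0\leq i<|G|/2,\ j\geq 1]
\]
be the underlying homotopy of $N\BPR$ modulo $2$. The generator $\gamma$ permutes the conjugates of each $t_{j}$ cyclically. Give $t_{j}$ weight $2^{j}-1$, and let $S_{d}$ be the part of weight $d$. The $2d$-slice has one summand
\[
G_{+}\wedge_{K}S^{m\rho_{K}}\wedge H\mZ_{(2)},\qquad m=2d/|K|,
\]
for each orbit of monomials of weight $d$, where $K$ is the stabilizer. The odd slices vanish. If $m$ is odd, then $H_{i}^{K}(S^{m\rho_{K}};\mZ)=0$ for all even $i$; see \cite[\S 3.3]{Hill}. The differential $d_{r}$ maps $E_{r}^{s,t}$ to $E_{r}^{s+r,t+r-1}$.

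At the subgroup $C$, write $a=a_{\sigma_{1}}$ and $u=u_{2\sigma_{1}}$. The $E_{2}$-term is spanned by classes $a^{s}u^{i}p\in E_{2}^{s,2d}$, where $p$ is a monomial of weight $d=s+2i$, and $2a=0$. The class $a$ and the monomials are permanent cycles, $u^{2}$ survives to $E_{7}$, and
\[
d_{3}(u)=a^{3}v_{1},\qquad d_{7}(u^{2})=a^{7}v_{2}.
\]
Here the $v_{j}$ are the generators $t_{j}^{C_{2}}$ for $\BPR$. The groups $\pi_{3}^{C}\BPR$ and $\pi_{7}^{C}\BPR$ have order two, with generators represented by $a^{3}v_{2}$ and $a^{7}v_{3}$. The classes $\eta$, $\nu$ and $\sigma$ are non-zero in $\pi_{\ast}^{C}\BPR$ \cite[Theorem~1.2]{LSWX}. Since $\tr_{C}^{G}\res_{C}^{G}$ is multiplication by $|G|/2$, it follows that $2\nu$ is represented by $\tr_{C}^{G}(a^{3}v_{2})$ when $G=C_{4}$, and $4\sigma$ by $\tr_{C}^{G}(a^{7}v_{3})$ when $G=C_{8}$. We must show that these classes are not boundaries.

Let $x_{i}=\gamma^{i}t_{1}$, and let $\bar{S}=\F_{2}[x_{0},\dots,x_{|G|/2-1}]$ be the quotient of $S$ by all conjugates of the $t_{j}$ with $j\geq 2$. By \cite[Theorem~1.1]{BHSZ}, the generators for $C_{2^{n-1}}$ are given in terms of those for $C_{2^{n}}$ by
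\[
t_{k}^{C_{2^{n-1}}}\equiv t_{k}+\gamma t_{k}+\sum_{j=1}^{k-1}\gamma t_{j}\cdot t_{k-j}^{2^{j}}\pmod{2,v_{1},\dots,v_{k-1}},
\]
and these ideals are $G$-invariant. This is the formula for composing additive power series. So let $g_{i}=X+x_{i}X^{2}$, and define $w_{j}\in\bar{S}$ by
\[
g=g_{|G|/2-1}\circ\dots\circ g_{0}=X+w_{1}X^{2}+w_{2}X^{4}+w_{3}X^{8}+\cdots.
\]
Applying the formula $n-1$ times shows that in $\bar{S}$,
\begin{equation}\label{eq:vw}
v_{j}\equiv w_{j}\pmod{w_{1},\dots,w_{j-1}}.
\end{equation}
Explicitly,
\[
w_{1}=\sum_{i}x_{i},\qquad w_{2}=\sum_{i<j}x_{i}^{2}x_{j},\qquad w_{3}=\sum_{i<j<l}x_{i}^{4}x_{j}^{2}x_{l}.
\]

\begin{proposition}\label{prop:nu}
For $G=C_{4}$, we have $2\nu\neq 0$ in $\pi_{3}^{G}N\BPR$.
\end{proposition}
\begin{proof}
Monomials of odd weight have stabilizer $C$, so the transfer identifies $E_{2}^{3,6}$ at $G$ with the coinvariants $S_{3}/(1+\gamma)S_{3}$. The only possible source of a differential is $E_{2}^{0,4}$. The monomial $x_{0}x_{1}$ has $m=1$, so this group consists of transfers $\tr_{C}^{G}(uc)$. These hit the classes $\tr_{C}^{G}(a^{3}v_{1}c)$. The ring map $S\to\bar{S}\to\F_{2}$ with $x_{0},x_{1}\mapsto 1$ kills $(1+\gamma)S_{3}$ and $v_{1}$. By \eqref{eq:vw} it sends $v_{2}$ to $1$.
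\end{proof}

\subsection{A cubic curve}
Now let $G=C_{8}$, and put
\[
\Sigma=1+\gamma+\gamma^{2}+\gamma^{3},\qquad \ell=x_{0}+x_{2},\qquad \omega=x_{0}^{2}x_{2}^{2}+x_{1}^{2}x_{3}^{2}.
\]

\begin{lemma}\label{lem:Cubic}
In $\bar{S}=\F_{2}[x_{0},x_{1},x_{2},x_{3}]$:
\begin{enumerate}
\item there is no $c\in\bar{S}_{7}$ with $w_{3}\equiv(1+\gamma)c\pmod{w_{1},w_{2}}$, and
\item there is no $c\in\bar{S}_{4}$ with $\Sigma w_{3}\equiv w_{2}(\omega+\Sigma c)\pmod{w_{1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(\gamma g)\circ g_{0}=g_{0}\circ g$. Comparing coefficients shows that $w_{1}$ is invariant and that
\begin{equation}\label{eq:Action}
\gamma w_{2}\equiv w_{2},\qquad (1+\gamma)w_{3}\equiv w_{2}(x_{0}^{4}+x_{0}w_{2})\pmod{w_{1}}.
\end{equation}
Also $\gamma\ell=\ell+w_{1}$. So $\gamma$ acts on $A=\bar{S}/(w_{1},w_{2},\ell+1)$, and $w_{3}$ is invariant in $A$. With $x=x_{0}$ and $\tau=x_{0}+x_{1}$, we have in $A$
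\[
x_{1}=x+\tau,\qquad x_{2}=x+1,\qquad x_{3}=x+\tau+1.
\]
Substituting these into $w_{2}$ gives
\[
A=\F_{2}[x,\tau]/(x^{2}+x+\tau^{3}+\tau+1),\qquad \gamma x=x+\tau,\quad\gamma\tau=\tau+1.
\]
Thus $A=\F_{2}[\tau]\oplus x\F_{2}[\tau]$, and
\begin{equation}\label{eq:Trace}
(1+\gamma^{2})\big(h_{0}(\tau)+xh_{1}(\tau)\big)=h_{1}(\tau).
\end{equation}
Let $\delta$ be the order of pole at infinity, so that $\delta(\tau)=2$ and $\delta(x)=3$. The image of $\bar{S}_{d}$ in $A$ has $\delta\leq 3d$.

For (1), group the four terms of $w_{3}$ in pairs:
\[
w_{3}=x_{0}^{4}x_{1}^{2}\tau+\tau^{4}x_{2}^{2}x_{3}.
\]
The two summands have $\delta=20$ and $\delta=17$, so $\delta(w_{3})=20$. If $w_{3}=(1+\gamma)c$ in $A$, then $(1+\gamma^{2})c=(1+\gamma)w_{3}=0$. By \eqref{eq:Trace}, $c$ is a polynomial in $\tau$, and $\delta(c)\leq 21$ forces it to have degree at most $10$. Then $c(\tau)+c(\tau+1)$ has degree at most $9$, so $\delta(w_{3})\leq 18$. This is a contradiction.

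For (2), apply $1+\gamma^{2}$ to \eqref{eq:Action} to get $\Sigma w_{3}\equiv w_{2}(\ell^{4}+\ell w_{2})$ modulo $w_{1}$. The ring $\bar{S}/w_{1}$ is a domain in which $w_{2}\neq 0$, so a solution $c$ would satisfy $\omega+\Sigma c=1$ in $A$. We compute $\omega=\tau^{4}+\tau^{2}$. On the other hand, write $c=h_{0}+xh_{1}$. Since $\delta(c)\leq 12$, the polynomial $h_{1}$ has degree at most $4$. So $\Sigma c=h_{1}(\tau)+h_{1}(\tau+1)$ has degree at most $3$, and it cannot equal $\omega+1$.
\end{proof}

\begin{proposition}\label{prop:sigma}
For $G=C_{8}$, we have $4\sigma\neq 0$ in $\pi_{7}^{G}N\BPR$.
\end{proposition}
\begin{proof}
As before, $E_{2}^{7,14}$ at $G$ is $S_{7}/(1+\gamma)S_{7}$, and it consists of permanent cycles. The differentials which can hit it are a $d_{3}$ from $E^{4,12}$, a $d_{5}$ from $E^{2,10}$, and a $d_{7}$ from $E^{0,8}$. These sources lie in the $8$-stem, where only the summands with $m$ even contribute.

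In weight $6$, such summands have stabilizer $C$. So $E_{2}^{4,12}$ consists of transfers $\tr_{C}^{G}(a^{4}uc)$, which hit $\tr_{C}^{G}(a^{7}v_{1}c)$. In weight $5$ there are no such summands. Therefore
\[
E_{7}^{7,14}=S_{7}/\big(v_{1}S_{6}+(1+\gamma)S_{7}\big)\ \text{ at }G,\qquad E_{7}^{7,14}=S_{7}/v_{1}S_{6}\ \text{ at }C.
\]

In weight $4$, the summands with $m$ even are those with stabilizer $C$, together with the orbit of $x_{0}^{2}x_{2}^{2}$, which has stabilizer $C_{4}$ and $m=2$. So $E_{2}^{0,8}$ is generated by the transfers $\tr_{C}^{G}(u^{2}c)$ and one more class $\zeta$. The class $2\zeta$ is a transfer from $C$, and $\zeta$ restricts to $u^{2}\omega$ modulo $2$.

Suppose that $4\sigma=0$. Then $\tr_{C}^{G}(a^{7}v_{3})$ is $d_{7}$ of a class $\tr_{C}^{G}(u^{2}c)$ or of a class $\zeta+\tr_{C}^{G}(u^{2}c)$. In the first case,
\[
v_{3}\in v_{1}S_{6}+v_{2}S_{4}+(1+\gamma)S_{7},
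\]
which contradicts \eqref{eq:vw} and Lemma~\ref{lem:Cubic}(1). In the second case, we restrict the differential to $C$ and find
\[
\Sigma v_{3}\equiv v_{2}(\omega+\Sigma c)\pmod{v_{1}}.
\]
In $\bar{S}$ we have $v_{3}\equiv w_{3}+w_{2}b$ modulo $w_{1}$ for some $b\in\bar{S}_{4}$. As $w_{2}$ is invariant modulo $w_{1}$, this gives $\Sigma w_{3}\equiv w_{2}(\omega+\Sigma(b+c))$, which contradicts Lemma~\ref{lem:Cubic}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hopf}}

\begin{proof}
Fix $j\leq 3$, and let $o_{n}$ be the order in $\pi_{\ast}\XiO_{n}$ of the Hopf map of degree $2^{j}-1$. The restriction of $\Xi_{n+1}$ to $C_{2^{n}}$ is $\Xi_{n}\wedge\Xi_{n}$, which has unital maps to and from $\Xi_{n}$. Restriction then shows that $o_{n}$ divides $o_{n+1}$, and the transfer shows that $o_{n+1}$ divides $2o_{n}$.

The group $\pi_{2^{j}-1}\XiO_{n}$ is annihilated by $2^{j}$, by the Main Theorem, and by $2^{n}$, since $\pi_{2^{j}-1}^{e}\Xi_{n}=0$. Finally $o_{j}=2^{j}$, by the detection of $\eta$ and by Propositions~\ref{prop:nu} and~\ref{prop:sigma}. Together these give $o_{n}=2^{\min(n,j)}$.
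\end{proof}

\section{Conjectures and Higher Hopf Maps}\label{sec:Higher}

The bound in the Main Theorem is not always attained. The description of the $2$-stem in \cite[\S 5.2]{Hill} shows that $\pi_{2}\XiO_{n}$ is generated by transfers of classes $a_{\bar{\rho}_{K}}^{2}p$, where $\bar{\rho}_{K}$ is the reduced regular representation. These classes restrict to zero on the proper subgroups of $K$, so $2$ annihilates $\pi_{2}\XiO_{n}$.

In our proof, the generators with $m\geq 2$ only require half of the stated power of $2$ when $K$ is large. The critical groups are therefore the $\pi_{k}^{K}(S^{\rho_{K}}\wedge\Xi)$. Hill conjectured that the generator
\[
a_{\sigma_{n}}u_{\rho-\sigma_{n}}\in H_{2^{n}-1}^{G}(S^{\rho};\mZ)\cong\Z/2
\]
is a permanent cycle, that is, that it lifts to $\pi_{2^{n}-1}^{G}(S^{\rho}\wedge\Xi)$, and he proved this for $n\leq 2$ \cite[\S\S 5.1 and 7]{Hill}. The Euler class $e_{L}$ gives the next case.

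\begin{proposition}
For $n\leq 3$, the class $a_{\sigma_{n}}u_{\rho-\sigma_{n}}$ is a permanent cycle.
\end{proposition}
\begin{proof}
Let $d=2^{n}-1$. Give $\R P^{d}$ the trivial action, and let $L$ be the tautological line bundle. Since $\R P^{d}$ is parallelizable, its fundamental class is carried by a stable map $S^{d}\to\R P^{d}_{+}$. Composing with $e_{L}$ gives $y\in\pi_{d}^{G}(S^{\rho}\wedge\Xi)$.

The map $\Xi\to H\mZ\to F(EG_{+},H\F_{2})$ takes $e_{L}$ to the top Stiefel--Whitney class
\[
\sum_{i}w_{i}(\rho)\,w_{1}(L)^{2^{n}-i}\in H^{2^{n}}(BG\times\R P^{d};\F_{2}).
\]
So it takes $y$ to $w_{1}(\rho)\in H^{1}(BG;\F_{2})$, which is non-zero. Hence $y$ has non-zero image in $H_{d}^{G}(S^{\rho};\mZ)$.
\end{proof}

This construction stops where Hopf invariant one stops, and we have not been able to settle the conjecture for $n\geq 4$. Nor do we have lower bounds beyond those which come from Theorem~\ref{thm:Hopf}; in particular, we have not shown that the exponents are unbounded as $k$ grows.

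\begin{question}
For $j\geq 4$ and $n$ large, does $\pi_{2^{j}-1}\XiO_{n}$ contain an element of order $2^{j}$? If $k+1$ is not a power of $2$, does $2^{\lfloor\log_{2}k\rfloor}$ always annihilate the torsion in $\pi_{k}\XiO_{n}$?
\end{question}

\end{document}
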